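# Equidistribution on branched covers of the torus: a criterion for every slope and all division points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beck, Chen and Yang proved equidistribution of geodesics on square-tiled surfaces with gates under two restrictions: the slope is badly approximable, and the gate endpoints are rational multiples of one number $b$. We remove both restrictions. Our main theorem is a necessary and sufficient condition for equidistribution, valid for every irrational slope and every finite branched cover of the torus. For each slope we determine exactly the irrational $b$ for which all their surfaces have equidistributed geodesics. For badly approximable slopes we show that one further arbitrary real endpoint is always allowed, that two are not, and that the exceptional configurations of $R\ge3$ real endpoints have Hausdorff dimension $R-2$. For cyclic covers the criterion is an explicit series, with any number of branch points.

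## 1. Introduction

Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, with coordinates $(t,x)$, and let $\Sigma\subset\mathbb T^2$ consist of $m\ge1$ points. Let
$$\pi:X\to\mathbb T^2\setminus\Sigma$$
be a connected covering of finite degree $s$. Let $\mu$ be area on $X$, so $\mu(X)=s$. Fix an irrational $\alpha$, and lift the flow with velocity $(1,\alpha)$ to $X$. Its half-infinite orbits are the *$\alpha$-geodesics*. We call $X$ *uniform* if every $\alpha$-geodesic is equidistributed. If no two points of $\Sigma$ lie on one flow line, there are no saddle connections in this direction, and every $\alpha$-geodesic is dense [MT].

A connected polysquare surface with gates and division numbers $\beta_1,\dots,\beta_R$, in the sense of [BCY], is such a covering, with
$$\Sigma=\{(0,0),(0,\beta_1),\dots,(0,\beta_R)\}.$$
It is *$b$-rational* if $\beta_i=\{r_ib\}$ with $r_i\in\mathbb Q$.

### Previous results

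The main theorem of Beck, Chen and Yang [BCY, Theorem 3.2] extends Veech's theorem [V]. It gives uniformity of $b$-rational surfaces for badly approximable $\alpha$, under a non-resonance hypothesis. The authors note that they cannot treat general real division numbers. The strongest related results I know are these.

- **Abelian extensions.** For badly approximable $\alpha$, Merrill [M] treated up to three discontinuities and found non-ergodic examples with four. Guenais and Parreau [GP] characterized circle-valued step coboundaries for all $\alpha$, provided that no nonempty proper subset of the jumps cancels. For four discontinuities modulo 2, necessary conditions appear in [CDS].
- **Double covers.** Masur and Smillie [MS] gave a sufficient condition for non-ergodicity by summable exchanges of area. Cheung and Eskin [CE] characterized the non-ergodic directions on double covers of the torus with two branch points.
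- **General surfaces.** Treviño [T] proved unique ergodicity when the systole along the Teichmüller ray is not square integrable. Ferenczi and Hubert [FH], and recently Baron and Shuvaeva [BS], gave sufficient conditions for cyclic covers of more general bases with few branch points.

To my knowledge, no necessary and sufficient condition was known for general branched covers of the torus, even for cyclic ones.

### The main theorem

Let $a_n$ be the partial quotients of $\alpha$ and $p_n/q_n$ its convergents. Write $\|\cdot\|$ for distance to $\mathbb Z$. Put
$$\xi_n(t,x)=q_nx-p_nt,\qquad d_n(z)=\max(\|\xi_{n-1}(z)\|,\|\xi_n(z)\|).$$
The *level $n$ coordinates* $(\xi_{n-1},\xi_n)$ identify $\mathbb T^2$ with $(\mathbb R/\mathbb Z)^2$ and preserve area. For real $\beta$, write $d_n(\beta)=\max(\|q_{n-1}\beta\|,\|q_n\beta\|)$.

For $0<\rho<1/(8m)$, set
$$K_n(\rho)=\{z:\operatorname{dist}(\xi_i(z),\xi_i(\Sigma))\le\rho\ \text{ for both } i=n-1,n\},\qquad U_n(\rho)=\mathbb T^2\setminus K_n(\rho).$$
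Thus $U_n(\rho)$ is the torus with at most $m^2$ small squares removed. A *$\rho$-splitting of level $n$* is a nonempty proper union of components of $\pi^{-1}U_n(\rho)$. It is determined by a subset of one fibre. So, up to changing $\rho$, there are fewer than $2^s$ candidates at each level.

**Theorem 1.** *Let $\alpha$ be any irrational number. Then $X$ fails to be uniform if and only if, for all large $n$, there are $\rho_n$-splittings $A_n$ of level $n$ with*
$$\sum_n\big(\rho_n^2+\mu(A_n\triangle A_{n+1})\big)<\infty.\tag{$*$}$$
*The nontrivial invariant sets are exactly the limits in measure of such sequences.*

*If $\alpha$ is badly approximable, $(*)$ is equivalent to the following: $\sum\rho_n^2<\infty$, and $\mu(A_n\triangle A_{n+1})\le1/2$ for all large $n$.*

Sufficiency is the Masur–Smillie argument. The new content is necessity.

### The $b$-rational surfaces, for every slope

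Define
$$V(\alpha)=\Big\{b\in\mathbb R:\ \sum_n\|q_nNb\|<\infty\ \text{ for some integer }N\ge1\Big\}.$$
This set has measure zero, and it equals $\mathbb Q+\mathbb Q\alpha$ when $\alpha$ is badly approximable (Lemma 4).

**Theorem 2.** *Let $\alpha$ and $b$ be any irrational numbers.*

*(a) All $b$-rational surfaces are uniform if and only if $b\notin V(\alpha)$.*

*(b) If $b\in\mathbb Q+\mathbb Q\alpha$, every $b$-rational surface with a dense $\alpha$-geodesic is uniform.*

We deduce (a) from [T], [GP] and an arithmetic lemma.

The density assumption in (b) is needed even under the hypothesis of [BCY, Theorem 3.2], which only excludes $\{r_ib\}=\{k\alpha\}$ for nonzero integers $k$. Take $0<b=\alpha<2/5$ and the two-square surface with gate $[\alpha/2,5\alpha/2)$. It is a translate of the surface with gate $[0,2\alpha)$, which has no dense $\alpha$-geodesic [BCY, §2].

### Arbitrary real division numbers

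For $m\ge4$, let
$$D_n=\min\ \max\big(d_n(z_1-z_2),\,d_n(z_3-z_4)\big),$$
where the minimum is over four distinct points of $\Sigma$.

**Theorem 3.** *Let $\alpha$ be badly approximable.*

*(a) Suppose that no two points of $\Sigma$ lie on one flow line and that $X$ is not uniform. Then $m\ge4$ and $\sum D_n^2<\infty$. The exponent $2$ cannot be lowered for any such $\alpha$.*

*(b) Suppose that $X$ has a dense $\alpha$-geodesic. Then $X$ is uniform in each of the following cases:*

- *$\Sigma$ lies on at most three flow lines;*
- *$X$ is a polysquare surface whose division numbers lie, modulo $1$, in $\mathbb Qb\cup\{c\}$, where $b,c$ are arbitrary real numbers.*

*Both assertions fail if one more point is allowed.*

*(c) Let $\mathcal E_R$ be the set of $(\beta_1,\dots,\beta_R)\in[0,1]^R$ such that $0,\beta_1,\dots,\beta_R$ are pairwise incongruent modulo $\mathbb Z+\mathbb Z\alpha$ and some $X$ with these division numbers is not uniform. Then $\mathcal E_R=\emptyset$ for $R\le2$, and $\dim_H\mathcal E_R=R-2$ for $R\ge3$.*

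No assumption is made on the monodromy group. Part (b) includes configurations in which some pair of points is close at every level, with square-summable distances. An example is $\{0,b,c\}$ with $b,c$ as in §5.3. Arguments that separate all the singularities, as in [BCY], cannot reach these cases.

### Cyclic covers

Let $p$ be prime, and let $\varphi:\mathbb R/\mathbb Z\to\mathbb Z$ be a nonconstant right-continuous step function, not identically $0$ modulo $p$. Consider
$$T(x,y)=(x+\alpha,\ y+\varphi(x))\quad\text{on }\ \mathbb R/\mathbb Z\times\mathbb Z/p.$$
Prime moduli suffice: by the usual character criterion, the extension modulo $N$ is ergodic exactly when it is ergodic modulo each prime factor of $N$.

Let $\beta_1,\dots,\beta_m\in[0,1)$ be the discontinuities. Put $z_j=(0,\beta_j)$ and $k_j=\varphi(\beta_j-)-\varphi(\beta_j+)$. For $J\subset\{1,\dots,m\}$, put $k_J=\sum_{j\in J}k_j$, $\beta_J=\beta_{\min J}$ and $z_J=(0,\beta_J)$. A partition $\mathcal P$ of $\{1,\dots,m\}$ is *neutral* if $p\mid k_J$ for every block $J$. Define
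$$\ell_n=\min_{\mathcal P\text{ neutral}}\left[\max_{j\in J\in\mathcal P}d_n(\beta_j-\beta_J)+d_n\Big(\frac1p\Big(\int_0^1\varphi-\sum_{J\in\mathcal P}k_J\beta_J\Big)\Big)\right].$$

For a minimizing partition, let $\Gamma_n=\sum_J\sum_{j\in J}k_j[z_J,z_j]$, using $d_n$-shortest straight segments. We shall see that $\Gamma_n-\Gamma_{n+1}$ is a boundary modulo $p$ when $\ell_n$ and $\ell_{n+1}$ are small. It then has a winding number function $\mathbb T^2\to\mathbb Z/p$, unique up to a constant. Let $\omega_n$ be the least possible area of the set where this function is nonzero.

**Theorem 4.** *For every irrational $\alpha$, the map $T$ is non-ergodic if and only if $\sum\ell_n^2<\infty$ and $\sum\omega_n<\infty$. For badly approximable $\alpha$, the second condition follows from the first.*

**Corollary 5 (Merrill's family).** *Let $\alpha$ be badly approximable. Let $b,c\in(0,1)$, with $0,b,c,b+c$ distinct modulo $1$. For every $N\ge2$, the $\mathbb Z/N$-extension by $\mathbf 1_{[0,c)}-\mathbf 1_{[b,b+c)}$ is non-ergodic if and only if*
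$$\sum_n\min\big(d_n(b),d_n(c)\big)^2<\infty.$$

## 2. Preliminaries

Put $\eta_n=q_n\alpha-p_n$. We use the standard facts
$$\frac1{2q_{n+1}}<|\eta_n|<\frac1{q_{n+1}},\qquad q_{n+2}\ge2q_n,\qquad \xi_{n+1}=a_{n+1}\xi_n+\xi_{n-1}.$$
Let $e=(1,\alpha)$ and $h=(0,1)$. For $v\in\mathbb R^2$, put $|v|_n=\max(|\xi_{n-1}(v)|,|\xi_n(v)|)$. If $v=\tau e+\sigma h$, then $\xi_n(v)=\tau\eta_n+\sigma q_n$ and $\eta_{n-1}\xi_n(v)-\eta_n\xi_{n-1}(v)=\pm\sigma$. Hence
$$\tfrac12q_n|\sigma|\le|v|_n\le|\tau|/q_n+q_n|\sigma|.\tag{1}$$
When $\alpha$ is badly approximable, $M$ denotes a bound for its partial quotients. Consecutive norms $|\cdot|_n$ then differ by a factor of at most $M+1$.

In level $n$ coordinates, $K_n(\rho)$ is a disjoint union of closed rectangles with sides at most $2m\rho<1/4$. Its area is at most $4m^2\rho^2$. The set $U_n(\rho)$ is connected, and is a union of at most $m$ horizontal and $m$ vertical annuli.

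A *splitting over* a connected open set $W\subset\mathbb T^2\setminus\Sigma$ is a nonempty proper union of components of $\pi^{-1}W$. Equivalently, it is a nonempty proper subset of a fibre that is invariant under $\pi_1(W)$. There is no splitting over $\mathbb T^2\setminus\Sigma$, since $X$ is connected.

A splitting extends across any rectangle of $K_n(\rho)$ containing at most one point of $\Sigma$, with that point omitted. Indeed, adding such a rectangle creates no new generator of the fundamental group.

**Lemma 1** (Furstenberg's argument [F]). *$X$ is uniform if and only if $\mu$ is ergodic.*

*Proof.* Let $\nu$ be a weak limit of the empirical measures of an $\alpha$-geodesic on the compactified surface. It projects to Lebesgue measure on $\mathbb T^2$, so $\nu\le\mu$. Each time map of the flow is continuous outside a closed $\mu$-null set, so $\nu$ is invariant. If $\mu$ is ergodic, then $\nu=\mu/s$. The converse follows from the mean ergodic theorem applied to continuous functions. ∎

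**Lemma 2.** *Suppose that $X$ has a dense $\alpha$-geodesic. Let $\Sigma_0\subset\Sigma$ contain one point from each flow line meeting $\Sigma$. Then the flow on $X$ is measurably isomorphic to the flow on a connected cover of $\mathbb T^2\setminus\Sigma_0$.*

*Proof.* Let $I\supset\Sigma$ be a union of compact flow segments, one in each of these lines. A tail of the dense geodesic avoids $\pi^{-1}I$, so $\pi^{-1}(\mathbb T^2\setminus I)$ is connected. The inclusion $\mathbb T^2\setminus I\subset\mathbb T^2\setminus\Sigma_0$ is a homotopy equivalence, so this cover extends over $\mathbb T^2\setminus\Sigma_0$. Almost every orbit avoids $I$. ∎

We may also *multiply $\Sigma$ by a positive integer $N$*: compose $\pi$ with $z\mapsto Nz$ and delete finitely many points from $X$. This affects neither ergodicity nor the existence of a dense geodesic. For suitable $N$, it puts any finite subset of $\{0\}\times(\mathbb Q+\mathbb Q\alpha)$ on one flow line.

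**Lemma 3.** *Let $\alpha$ be badly approximable and $\rho,\rho'$ small. Then $U_n(\rho)\cap U_{n+1}(\rho')$ contains a connected open set whose complement has area $O(\rho^2+\rho'^2)$, uniformly in $n$.*

*Proof.* The set $K_n(\rho)\cup K_{n+1}(\rho')$ is covered by $2m^2$ closed $d_n$-balls of radius $r=(M+1)(\rho+\rho')$. Form $U_n(r)$ with their centres in place of $\Sigma$. ∎

**Lemma 4.** *Let $x\in\mathbb R$.*

*(i) If $\sum\|q_nx\|\min(1,a_{n+1}\|q_nx\|)<\infty$, then $\sum\|q_nx\|<\infty$.*

*(ii) If $\alpha$ is badly approximable and $\|q_nx\|\to0$, then $x\in\mathbb Z+\mathbb Z\alpha$.*

*(iii) The set of $x$ with $\|q_nx\|\to0$ has measure zero.*

*Proof.* Write $q_nx=k_n+\varepsilon_n$, with $k_n$ a nearest integer. The numbers $\nu_n=a_{n+1}\varepsilon_n+\varepsilon_{n-1}-\varepsilon_{n+1}$ are integers.

(i) We have $\varepsilon_n\to0$. For large $n$ with $\nu_n\ne0$, it follows that $a_{n+1}|\varepsilon_n|\ge1/2$. Hence $\sum_{\nu_n\ne0}|\varepsilon_n|<\infty$.

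Suppose that $\nu_n=0$ for $k<n<l$. On $[k,l]$, write $\varepsilon=y+y'$, where both terms solve $y_{n+1}=a_{n+1}y_n+y_{n-1}$ and $y_k=y'_l=0$. The sequence $y$ has constant sign, so $|y_n|$ is nondecreasing and at least doubles every two steps. The sequence $y'$ alternates in sign, and $|y'_n|$ has the same properties backwards. Therefore
$$\sum_{n=k}^l|\varepsilon_n|\le4(|\varepsilon_k|+|\varepsilon_l|).$$
Sum this over consecutive indices $k,l$ at which $\nu$ is nonzero. If there is no such $l$ beyond some $k$, let $l\to\infty$.

(ii) Here $\nu_n=0$ for large $n$, so $k_n$ eventually satisfies the recurrence. Thus $k_n=uq_n+vp_n$ with fixed integers $u,v$, and $x=\lim k_n/q_n=u+v\alpha$.

(iii) Let $E$ be the part of this set in $[0,1]$. The integrals $\int_Ee^{2\pi iq_nx}dx$ tend to the measure of $E$. They also tend to $0$, by the Riemann–Lebesgue lemma. ∎

Parts (ii) and (iii) are classical.

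## 3. Proof of Theorem 1

### Sufficiency

Under $(*)$, the sets $A_n$ converge in measure to a set $A$ with $1\le\mu(A)\le s-1$. Fix a time $\tau$. By (1), an orbit starting over $U_n(\rho_n+|\tau|/q_n)$ stays over $U_n(\rho_n)$ up to time $\tau$, and so stays in one component. Thus $A_n$ and its preimage under the time $\tau$ map differ in measure by at most $4sm^2(\rho_n+|\tau|/q_n)^2$. This tends to $0$, so $A$ is invariant. By Lemma 1, $X$ is not uniform.

### Necessity

Let $A$ be invariant, with $0<\mu(A)<s$, and put $f=\mathbf 1_A$. By ergodicity on $\mathbb T^2$, almost every fibre contains the same number $k\in\{1,\dots,s-1\}$ of points of $A$.

We smooth $f$ transversally and control its oscillation along paths. This follows the spirit of [CE] and [T]. The additional point is that the smoothing scale can be chosen monotonically in $n$, which makes the exchanged areas summable.

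**Step 1: a square function.** The lifted flow in direction $h$ is defined off a null set. It gives a unitary group $H^\sigma$ on $L^2(X)$, with generator $\partial$. Fix a smooth probability density $\kappa$ supported in $[-1,1]$. For $j\ge0$, put
$$F_j=\int\kappa(\sigma)H^{2^{-j}\sigma}f\,d\sigma,\qquad G_j=F_{j+1}-F_j,\qquad G'_j=2^{-j}\partial F_j,$$
$$E_j=2^{-j}+\|G_j\|_2+\|2^{-j}\partial G_j\|_2+\|G'_j\|_2+\|2^{-j}\partial G'_j\|_2.$$
Then $F_j\to f$ in $L^2$.

Each of the four functions in $E_j$ is obtained from $f$ by a spectral multiplier $\psi(2^{-j}\lambda)$, where $\psi$ is a fixed Schwartz function with $\psi(0)=0$. Since $\sup_\lambda\sum_j|\psi(2^{-j}\lambda)|^2<\infty$, we get $\sum E_j^2<\infty$.

Put $S_j=\sum_{i=0}^j2^iE_i$. This sequence increases to infinity. By Young's convolution inequality,
$$\sum_j4^{-j}S_j^2<\infty.\tag{2}$$
For any nondecreasing sequence $j(n)$ and any $\lambda$, the sequence $\hat\kappa(2^{-j(n)}\lambda)$ has total variation at most $\int|\hat\kappa'|$. The spectral theorem therefore gives
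$$\sum_n\|F_{j(n+1)}-F_{j(n)}\|_2^2\le\Big(\int|\hat\kappa'|\Big)^2\|f\|_2^2.\tag{3}$$

**Step 2: pointwise bounds.** Fix $n$, and set
$$r_i=2^{-i}q_n,\qquad\theta_i=E_i/r_i,\qquad\Omega_i=\{y\in X:\ d_n(\pi y-z)>4r_i\text{ for all }z\in\Sigma\}.$$
The sets $\Omega_i$ increase with $i$, and $\Omega_0=\emptyset$. Also $\sum_{i\le j}\theta_i=S_j/q_n$.

Let $y\in\Omega_i$, so that $4r_i<1/2$. By (1), the box
$$\{y+\tau e+\sigma h:\ |\tau|\le r_iq_n,\ |\sigma|\le2^{1-i}\}$$
has $|\cdot|_n$-radius at most $3r_i$. Hence it is embedded and avoids the singularities. In this box, invariance makes $f$ almost everywhere a function of $\sigma$ alone.

In the half-width box $|\sigma|\le2^{-i}$, each $F_j$ with $j\ge i$ is therefore a smooth function of $\sigma$ alone. We use these smooth representatives from now on. The half-width box has area $4r_i^2$.

A smooth function $G$ on $[-l,l]$ satisfies
$$|G(0)|\le\operatorname{avg}|G|+2l\operatorname{avg}|\partial G|.$$
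Apply this with $l=2^{-i}$, and use Cauchy–Schwarz on the half-width box. We obtain $|G_i(y)|+|G'_i(y)|\le\theta_i$. Together with (1), this shows that on $\Omega_i$,
$$|F_{i+1}-F_i|\le\theta_i,\qquad F_i\text{ is locally }(2\theta_i/r_i)\text{-Lipschitz for }|\cdot|_n.\tag{4}$$

**Step 3: oscillation on a component.** Suppose that $\rho=4r_j<1/(8m)$. Then $\pi^{-1}U_n(\rho)\subset\Omega_j$. For $y\in\Omega_j$, let $i(y)$ be the least $i$ with $y\in\Omega_i$, and put $F(y)=F_{i(y)}(y)$. Thus
$$F=F_j-\sum_{i<j}\mathbf 1_{\Omega_i}G_i,\qquad|F-F_j|\le S_j/q_n.$$

Let $\gamma\subset\pi^{-1}U_n(\rho)$ be a segment of length at most $1/2$, parallel to a level $n$ axis. The part of $\gamma$ outside $\Omega_i$ is cut out by $m$ squares of radius $4r_i$. It has length at most $8mr_i$, and $\mathbf 1_{\Omega_i}$ has at most $2m$ jumps along $\gamma$.

The part where $i(y)=i$ lies outside $\Omega_{i-1}$, so its length is at most $16mr_i$. By (4), it contributes at most $32m\theta_i$ to the variation of $F$. The jumps contribute at most $2m\sum_{i<j}\theta_i$ in total. Hence the values of $F_j$ at the ends of $\gamma$ differ by at most $36mS_j/q_n$.

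The set $\pi^{-1}U_n(\rho)$ is a union of at most $2ms$ open flat cylinders, each of circumference at most $s$ and height at most $1$. Two points in one component can therefore be joined by at most $2ms(2s+2)$ segments like $\gamma$. We conclude that
$$\operatorname{osc}F_j\le C_0S_j/q_n\quad\text{on every component of }\pi^{-1}U_n(4r_j),\tag{5}$$
where $C_0$ depends only on $m$ and $s$.

**Step 4: the choice of scale.** For large $n$, let
$$j(n)=\max\{j:\ S_j\le q_n/(10C_0)\},\qquad\rho_n=4\cdot2^{-j(n)}q_n.$$
The sequence $j(n)$ is nondecreasing and tends to infinity. If $j(n)=j$, then $q_n<10C_0S_{j+1}$. Since $\sum_{q_n<Y}q_n^2\le3Y^2$, estimate (2) gives
$$\sum_n\rho_n^2\le48(10C_0)^2\sum_j4^{-j}S_{j+1}^2<\infty.$$
In particular, (5) applies for large $n$. It bounds the oscillation of $F_{j(n)}$ by $1/10$ on each component of $\pi^{-1}U_n(\rho_n)$.

Since $F_{j(n)}\to f$ in $L^2$, for large $n$ some fibre over $U_n(\rho_n)$ contains exactly $k$ points of $A$ and satisfies $|F_{j(n)}-f|\le1/10$ at all its points. Every component meets this fibre. So on each component either $F_{j(n)}\ge4/5$ throughout or $F_{j(n)}\le1/5$ throughout, and both cases occur.

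Let $A_n$ be the union of the components of the first kind. It is a $\rho_n$-splitting, and $A_n\to A$ in measure. Moreover,
$$\mu(A_n\triangle A_{n+1})\le4sm^2(\rho_n^2+\rho_{n+1}^2)+\tfrac{25}9\|F_{j(n+1)}-F_{j(n)}\|_2^2.$$
By (3), this is summable. This proves $(*)$.

### Badly approximable slopes

Suppose that $\sum\rho_n^2<\infty$ and $\mu(A_n\triangle A_{n+1})\le1/2$. Over the connected set of Lemma 3, the number of points of $A_n\triangle A_{n+1}$ in a fibre is constant. For large $n$ this set has area greater than $1/2$, so the number is zero. Hence $\mu(A_n\triangle A_{n+1})=O(\rho_n^2+\rho_{n+1}^2)$, and $(*)$ holds. The reverse implication is immediate. ∎

## 4. Proofs of Theorem 4 and Corollary 5

Let $\Gamma$ be the circle $t=0$, oriented upwards and weighted by $\varphi$. Then $\partial\Gamma=\sum k_jz_j$. Take $p$ copies of the torus, and let a crossing of $t=0$ at height $x$, with $t$ increasing, change the sheet by $\varphi(x)$. This gives a connected cover $X$ with $\Sigma=\{z_j\}$, and $T$ is a first return map of its flow. The monodromy of a loop is its intersection number with $\Gamma$ modulo $p$.

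**A homology computation.** Fix $n$ and a neutral partition with $r=\max d_n(\beta_j-\beta_J)<1/4$. Put
$$\Gamma'=\sum_J\sum_{j\in J}k_j[z_J,z_j],\qquad y=\frac1p\Big(\int_0^1\varphi-\sum_Jk_J\beta_J\Big),$$
$$Z=\Gamma-\Gamma'-\sum_Jk_J\big(\{0\}\times[0,\beta_J]\big).$$
Since $\sum k_j=0$, the chain $Z$ is an integral cycle. By neutrality, $Z\equiv\Gamma-\Gamma'\pmod p$.

Integrating $(dt,dx)$ over $Z$ shows that its homology class $[Z]\in\mathbb Z^2$ differs from $(0,py)$ by a vector of $|\cdot|_n$-norm at most $Kr$, where $K=\sum|k_j|$. The level $n$ coordinates are unimodular. Hence
$$d_n(y)\le Kr/p\ \text{ if }[Z]\in p\mathbb Z^2,\qquad d_n(y)\ge(1-Kr)/p\ \text{ otherwise}.\tag{6}$$

**A splitting forces $\ell_n$ to be small.** Suppose that a $\rho$-splitting of level $n$ exists. Since $p$ is prime, the monodromy over $U_n(\rho)$ is trivial. Partition $\Sigma$ according to the rectangles of $K_n(\rho)$. A loop around a rectangle has monodromy $\pm k_J$, so this partition is neutral. It has $r\le2m\rho$ and $\Gamma'\subset K_n(\rho)$.

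A horizontal and a vertical circle in $U_n(\rho)$ therefore have intersection number $0$ with $Z$ modulo $p$. They form a homology basis, so $[Z]\in p\mathbb Z^2$. By (6),
$$\ell_n\le C\rho,\qquad C=2m(1+K).\tag{7}$$

**Small $\ell_n$ gives splittings.** If $\ell_n$ is small enough, (6) forces $[Z]\in p\mathbb Z^2$ for the minimizing partition. So $\Gamma-\Gamma_n$ is a boundary modulo $p$. There is then a function $W_n:\mathbb T^2\to\mathbb Z/p$ that changes along a path by the intersection number with $\Gamma-\Gamma_n$.

For $\ell_n<\rho<1/(8m)$ we have $\Gamma_n\subset K_n(\rho)$. The components of $\pi^{-1}U_n(\rho)$ are therefore the graphs of $W_n+i$, $i\in\mathbb Z/p$. The difference $W_{n+1}-W_n$ is the winding number function of $\Gamma_n-\Gamma_{n+1}$.

**Conclusion.** Suppose that $\sum\ell_n^2$ and $\sum\omega_n$ converge. Put $\rho_n=\ell_n+2^{-n}$. Choose the additive constants successively so that $\{W_{n+1}\ne W_n\}$ has area $\omega_n$. The graphs of $W_n$ over $U_n(\rho_n)$ satisfy $(*)$, so $T$ is not ergodic.

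If $\alpha$ is badly approximable, $W_{n+1}-W_n$ is constant on the set of Lemma 3. Thus $\omega_n=O(\rho_n^2+\rho_{n+1}^2)$, and the first series alone suffices.

Conversely, suppose that $T$ is not ergodic, and take $A_n,\rho_n$ from Theorem 1. By (7), $\sum\ell_n^2<\infty$. Over $U_n(2C\rho_n)$, the fibres of $A_n$ are $W_n+Y_n$ for a fixed nonempty proper subset $Y_n\subset\mathbb Z/p$. No nonzero translation preserves $Y_n$. So $W_{n+1}-W_n$ takes a single value on the part of $U_n(2C\rho_n)\cap U_{n+1}(2C\rho_{n+1})$ where the fibres of $A_n$ and $A_{n+1}$ agree. Hence
$$\omega_n\le\mu(A_n\triangle A_{n+1})+O(\rho_n^2+\rho_{n+1}^2),$$
which is summable. This proves Theorem 4. ∎

**Proof of Corollary 5.** Here $\int\varphi=0$, and the jumps at $0,b,c,b+c$ are $-1,1,1,-1$. The pairings $\{0,b\},\{c,b+c\}$ and $\{0,c\},\{b,b+c\}$ give the values $d_n(b)$ and $d_n(c)$. The one-block partition gives at least $d_n(b)$. The only other neutral partition is $\{0,b+c\},\{b,c\}$, when $p=2$, and its second term is $d_n(b)$. Thus $\ell_n=\min(d_n(b),d_n(c))$ for every $p$. ∎

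## 5. Proof of Theorem 3

### 5.1. Two disjoint close pairs

Take $A_n,\rho_n$ from Theorem 1. We claim that, for all large $n$, either one rectangle of $K_n(\rho_n)$ contains at least four points of $\Sigma$, or two rectangles contain at least two points each. This gives $m\ge4$ and $D_n\le2m\rho_n$, which is the first assertion of (a).

Suppose that the claim fails for a large $n$. Extend $A_n$ across the rectangles containing at most one point of $\Sigma$. Since $X$ is connected, a rectangle $Q$ remains. It is the only one, and it contains two or three points. The splitting also extends over the part of $Q$ outside the convex hull of these points.

Among convex hulls of subsets of $\Sigma\cap Q$, choose a minimal $P$ such that $A_n$ extends to a splitting $B$ over $\mathbb T^2\setminus(\Sigma\cup P)$. By connectedness, $P$ is a nondegenerate segment or a triangle. For every $k\ge n$,
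$$\mu(B\triangle A_k)\le4sm^2\rho_n^2+\sum_{i\ge n}\mu(A_i\triangle A_{i+1}).\tag{8}$$
The right side tends to $0$ as $n\to\infty$.

Lift $P$ to the plane. It is not contained in a flow line, so by (1) its $|\cdot|_k$-diameter tends to infinity. Let $k>n$ be the first level at which this diameter $D$ is at least $c_0=1/(8(M+1))$. Then $c_0\le D\le1/8$.

One level $k$ coordinate has range of length $D$ on $P$. Its extreme values are attained at two points of $P\cap\Sigma$. The value at the third point, if there is one, is at least $D/2$ from one of the extremes. Hence $P$ has a vertex $z$ at distance at least $D/2$ from the convex hull $P'$ of the other points of $P\cap\Sigma$.

For $0<r<D/2$, let $\gamma_r$ be the boundary of the level $k$ square of radius $r$ about $z$. Inside this square, $P$ is a ray or a cone of angle less than $\pi$ with vertex $z$. So $\gamma_r$ avoids $P'$ and crosses $P$ exactly once.

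Outside a set of radii of measure at most $8m\rho_k$, the loop $\gamma_r$ lies in $U_k(\rho_k)$. For these good radii, the sets $\gamma_r\setminus P$ cover area at least $c_0^2/2-O(\rho_k)$. If $n$ is large, (8) therefore provides a good $r$ and a point $y\in\gamma_r\setminus P$ over which $B$ and $A_k$ have the same fibre $Y$.

The set $Y$ is invariant under $\pi_1(\mathbb T^2\setminus(\Sigma\cup P),y)$, because it is a fibre of $B$. It is invariant under $\gamma_r$, because it is a fibre of $A_k$. Now $\mathbb T^2\setminus(\Sigma\cup P')$ is obtained from $\mathbb T^2\setminus(\Sigma\cup P)$ by restoring the single strip or arc $P\setminus(P'\cup\{z\})$, which $\gamma_r$ crosses once. So these loops together generate $\pi_1(\mathbb T^2\setminus(\Sigma\cup P'),y)$.

Thus $B$ extends over $\mathbb T^2\setminus(\Sigma\cup P')$. This contradicts the minimality of $P$ and proves the claim.

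### 5.2. The positive assertions of (b)

The first case follows from Lemma 2 and §5.1.

In the second case, suppose first that $b\in\mathbb Q+\mathbb Q\alpha$. After multiplication by an integer, $\Sigma$ lies on at most two flow lines, and the first case applies.

Otherwise, the points $(0,r_ib)$ with distinct $r_i$ lie on distinct flow lines. By Lemma 2, we may assume that all points of $\Sigma$ do. If $X$ is not uniform, then $D_n\to0$. One of any two disjoint pairs avoids $(0,c)$, and its difference is $(0,rb)$ with $r$ in a fixed finite set of nonzero rationals. Choose $N\ge1$ so that each $N/r$ is an integer. Then $\|q_nNb\|=O(D_n)\to0$, contrary to Lemma 4(ii).

### 5.3. Sharpness of (a) and (b)

Since $q_i\eta_k\equiv q_k\eta_i\pmod1$, we have
$$d_n(\eta_k)\le\min(q_n/q_k,\ q_k/q_n).\tag{9}$$
Let $\lambda_i=i\log^2(i+1)$. As $q_{n+1}/q_n\le M+1$, we can choose $n_1<n_2<\cdots$ so that $Q_i=q_{n_i}$ satisfies $Q_{i+1}/Q_i\asymp\lambda_i$. Put
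$$b=\sum_{i\text{ even}}\eta_{n_i},\qquad c=\sum_{i\text{ odd}}\eta_{n_i}\pmod1.$$

Let $Q_i\le q_n<Q_{i+1}$. By (9), one of $d_n(b),d_n(c)$ is $O(Q_{i-1}/q_n+q_n/Q_{i+1})$, and the other is $O(Q_i/q_n+q_n/Q_{i+2})$. Use the first bound when $q_n\le\sqrt{Q_iQ_{i+1}}$, and the second otherwise. Summing geometric series gives
$$\sum_{Q_i\le q_n<Q_{i+1}}\min(d_n(b),d_n(c))^2=O(1/\lambda_i).$$
So the series in Corollary 5 converges.

Next, fix a large constant $L$. For each large $i$, let $n$ be the first index with $q_n\ge L\sqrt{Q_iQ_{i+1}}$. Modulo $1$, the terms $q_n\eta_{n_l}$ have the following sizes:

- for $l=i$, the size is $\asymp L^{-1}\lambda_i^{-1/2}$;
- for $l=i+1$, the size is $\asymp L\lambda_i^{-1/2}$;
- all other terms total $O_L(\lambda_i^{-3/2})$.

For $L$ large enough, the first two terms cannot cancel. Hence $\|q_nx\|\gg\lambda_i^{-1/2}$ for each $x\in\{b,c,b+c,b-c\}$. None of these four numbers lies in $\mathbb Z+\mathbb Z\alpha$, since that would give $\|q_nx\|=O(1/q_n)$.

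The double cover of Corollary 5 is a two-square surface with gates, branched over $0,b,c,b+c$. These points lie on distinct flow lines, so all its $\alpha$-geodesics are dense. It is not uniform. This shows that (b) cannot allow one more point. Finally, for $0<\gamma<2$,
$$\sum_n D_n^\gamma\gg\sum_i\lambda_i^{-\gamma/2}=\infty,$$
so the exponent in (a) is sharp.

### 5.4. The dimension

Emptiness for $R\le2$ follows from (a). Let $R\ge3$ and put $\beta_0=0$.

*Upper bound.* Fix $0<\varepsilon<1/2$ and $n_0$. Consider the configurations with $D_n<\varepsilon$ for all $n\ge n_0$. At each such level there are four distinct indices with
$$\|q_n(\beta_i-\beta_j)\|<\varepsilon,\qquad\|q_n(\beta_k-\beta_l)\|<\varepsilon.$$
The two linear forms are independent. So, within a cube of side $1/q_n$, these configurations are covered by $O(\varepsilon^{2-R})$ cubes of side $\varepsilon/q_n$.

Let $n'$ be the first index with $q_{n'}\ge q_n/\varepsilon$. Since $q_{n'}\le(M+1)q_n/\varepsilon$, at most $C\varepsilon^{2-R}$ cubes of side $1/q_{n'}$ suffice, with $C=C(M,R)$. Iteration bounds the dimension by $R-2+\log C/\log(1/\varepsilon)$. Take the union over $n_0$, and then let $\varepsilon\to0$. By (a), $\dim_H\mathcal E_R\le R-2$.

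*Lower bound.* We first show that $\liminf d_n(b)=0$ for almost every $b$. Let $0<\varepsilon<1/4$. The intervals of radius $\varepsilon/q_n$ about $k\alpha$, for $0\le k\le\varepsilon q_n$, are disjoint in $\mathbb R/\mathbb Z$. They have total length at least $2\varepsilon^2$, and $d_n\le2\varepsilon$ on them. So $\{\liminf d_n\le2\varepsilon\}$ has positive measure. This set is invariant under rotation by $\alpha$, since $d_n(\alpha)\to0$. Hence it has full measure.

Fix such a $b$. Choose $n_i$ with $n_{i+1}\ge n_i+4$ and $d_{n_i}(b)\le(2M+2)^{-i}$. Then $d_n(b)\le2^{-i}$ for $|n-n_i|\le i$. For any subsum $c$ of $\sum\eta_{n_i}$, estimate (9) gives
$$\sum_n\min(d_n(b),d_n(c))\le\sum_i\sum_n\min(d_n(b),d_n(\eta_{n_i}))\le\sum_i\big((2i+1)2^{-i}+O(2^{-i/2})\big)<\infty.$$
Since $|\eta_{n+4}|\le|\eta_n|/4$, there are uncountably many distinct subsums.

For almost every $(b,\beta_4,\dots,\beta_R)$, we can therefore choose $c$ so that $0,c,b+c,b,\beta_4,\dots,\beta_R$ are pairwise incongruent modulo $\mathbb Z+\mathbb Z\alpha$. Corollary 5 gives a non-uniform cover, in which $\beta_4,\dots,\beta_R$ are simply marked points. Thus the projection of $\mathcal E_R$ to its last $R-2$ coordinates has full measure, and $\dim_H\mathcal E_R\ge R-2$. ∎

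## 6. Proof of Theorem 2

If $m=1$, no splitting exists, so $X$ is uniform by Theorem 1. This recovers the classical theorem of Gutkin and Veech for square-tiled surfaces. Part (b) reduces to this case after multiplying $\Sigma$ by an integer and applying Lemma 2.

For (a) we use two known results.

- **[T, Theorem 3].** Let $\operatorname{sys}(u)$ be the length of the shortest homotopically nontrivial closed curve on a compact translation surface at Teichmüller time $u$. If $\int_0^\infty\operatorname{sys}(u)^2du=\infty$, the flow in the contracted direction is uniquely ergodic.
- **[GP, Proposition 1 and Corollaire 1].** For $0<\beta<1$, the $\mathbb Z/2$-extension of rotation by $\alpha$ by $\mathbf 1_{[0,\beta)}$ is non-ergodic if and only if $\sum\|q_n\beta/2\|<\infty$.

Suppose that $\sum\|q_nNb\|<\infty$. Put $\beta=2\|Nb\|$, which equals $\{2Nb\}$ or $\{-2Nb\}$. The two-square surface with gate $[0,\beta)$ is $b$-rational. By [GP], it is not uniform.

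Conversely, let $X$ be $b$-rational and not uniform, so that $m\ge2$. Put
$$\delta_n=\min_{z\ne z'\in\Sigma}\|\xi_n(z-z')\|,\qquad L_n=\min(1,a_{n+1}\delta_n).$$
We claim that $\sum\delta_nL_n<\infty$.

When $\delta_n>0$, put $\Lambda=\Lambda_n=q_n\sqrt{L_n/\delta_n}$. Then $q_n^2\le\Lambda^2\le q_nq_{n+1}$. At Teichmüller time $\log\Lambda$, the length of $v=\tau e+\sigma h$ is comparable to
$$l(v)=\max(|\tau|/\Lambda,\ \Lambda|\sigma|).$$
A shortest nontrivial closed curve is a regular closed geodesic or a concatenation of saddle connections. So it contains a straight segment whose displacement $v\ne0$ is congruent modulo $\mathbb Z^2$ to some $z-z'$, with $z,z'\in\Sigma$. There are two cases.

- If $|\xi_n(v)|\ge\delta_n$, use
$$|\xi_n(v)|\le l(v)\,(\Lambda/q_{n+1}+q_n/\Lambda)\le2\,l(v)\,q_n/\Lambda.$$
This gives $l(v)\ge\frac12\sqrt{\delta_nL_n}$.
- Otherwise $z=z'$ and $\xi_n(v)=0$. Then $v$ is a nonzero integer multiple of $(q_n,p_n)$, and $l(v)\ge q_n/\Lambda\ge\sqrt{\delta_nL_n}$.

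Thus $\operatorname{sys}(\log\Lambda_n)^2\gg\delta_nL_n$. The systole changes by a bounded factor in unit time. Each unit interval contains boundedly many of the times $\log\Lambda_n$, because $q_n\le\Lambda_n\le q_{n+1}$. The claim now follows from [T].

Every nonzero difference in $\Sigma$ is $(0,rb)$, with $r$ in a finite set of nonzero rationals. Choose $N\ge1$ so that each $N/r$ is an integer. Then $\|q_nNb\|=O(\delta_n)$, so
$$\sum_n\|q_nNb\|\min(1,a_{n+1}\|q_nNb\|)<\infty.$$
By Lemma 4(i), $b\in V(\alpha)$. ∎
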